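\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Gbb}{{\mathbb G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title[Two-orbit varieties and linear projections]{Horospherical two-orbit varieties, linear projections and zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

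\begin{abstract}
We give a short proof of the theorem of Pasquier and Manivel that describes the blow-up of a horospherical two-orbit variety along its closed orbit as the zero locus of a general section of a homogeneous vector bundle. Colored fans and moment polytopes are replaced by an observation on Pl\"ucker coordinates, valid for any subvariety of a Grassmannian. All types are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold is much easier to study once it is presented as the zero locus of a section of a homogeneous vector bundle. Mukai's models of Fano threefolds are the best known examples. Pasquier and Manivel \cite{PM} found presentations of this kind, after one blow-up, for horospherical varieties of Picard number one, and used them to compute the quantum cohomology in type $G_2$. The purpose of this note is to simplify the proof of their theorem.

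We work over $\Cbb$, and we first recall the varieties in question. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in \cite{Bourbaki}. We write $V(\varpi)$ for the simple module of highest weight $\varpi$, and $P(\varpi)$ for the stabilizer of its highest weight line. Projective spaces and bundles parametrize lines.

\begin{teo}[{Pasquier \cite[Th.~0.1 and \S\S1.2--1.4]{Pas}}]\label{th:class}
A non-homogeneous smooth projective horospherical variety $X$ with Picard group $\Zbb$ has rank one, and the acting group $G$ can be taken simple and simply connected. There are two closed $G$-orbits, $Y\simeq G/P(\varpi_Y)$ and $Z\simeq G/P(\varpi_Z)$, the second being the closed orbit of $\Aut(X)$. The triple $(G,\varpi_Y,\varpi_Z)$ is one of:
\begin{enumerate}
\item $(B_m,\varpi_{m-1},\varpi_m)$, $m\geq 3$;
\item $(B_3,\varpi_1,\varpi_3)$;
\item $(C_m,\varpi_{i+1},\varpi_i)$, $1\le i<m$;
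\item $(F_4,\varpi_2,\varpi_3)$;
\item $(G_2,\varpi_2,\varpi_1)$.
\end{enumerate}
If $v_Y\in V(\varpi_Y)$ and $v_Z\in V(\varpi_Z)$ are highest weight vectors, then
\begin{equation}\label{eq:model}\tag{$*$}
X=\overline{G\cdot[v_Y+v_Z]}\subset\Pbb\big(V(\varpi_Y)\oplus V(\varpi_Z)\big),\qquad Z=G\cdot[v_Z].
\end{equation}
\end{teo}

Case (2) is the $Spin_7$-variety of \cite{PM}, which is excluded from the main theorem of that paper. Here is the statement.

\begin{teo}[{Pasquier--Manivel \cite[Th.~2]{PM}}]\label{th:main}
Let $X$ belong to one of the cases (1), (3), (4), (5), and let $q:\tilde X\to X$ be its blow-up along $Z$. One can find a fundamental $G$-module $V$, an integer $k\geq 1$ and an equivariant embedding $Y=G/P_{k+1}\subset\Gbb(k+1,V)$ with the following properties. Denote by $\cV$ and $\cQ$ the tautological subbundle and quotient bundle on $Y$, and by $\cU$ the tautological subbundle on $\Gbb(k+1,V\oplus\Cbb)$.
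\begin{itemize}
\item[(a)] The zero scheme of a general section of $\cE=\cQ\boxtimes\cU^*$ on $Y\times\Gbb(k+1,V\oplus\Cbb)$ is isomorphic to $\tilde X$, in such a way that the second projection induces $q$.
\item[(b)] The first projection $p$ makes $\tilde X$ the projective bundle $\Pbb(\Cbb\oplus\cV^*)$ over $Y$.
\end{itemize}
\end{teo}

Our proof consists in adding a linear projection to the picture:
$$\xymatrix{
 & \Pbb(\Cbb\oplus\cV^*)\ar[dl]_p\ar[dr]^q & \\
Y & & X\ar@{-->}[ll]_{\text{linear projection}}
}$$
In Pl\"ucker coordinates one sees at once that the projective bundle is the closure of the graph of this projection, and that the base scheme is exactly $Z$. So $q$ is the blow-up (Proposition~\ref{prop:blowup}). This uses no group action, and neither smoothness nor normality.

The only earlier proof of the whole theorem that we know is in \cite{PM}. There the blow-up is identified through the Luna--Vust classification of the embeddings of the open orbit, the description of their ample divisors, a very ampleness theorem and moment polytopes. Proposition~\ref{prop:blowup} replaces this step, and one identity on short roots replaces the four separate computations of weights. We also prove that $H^0(Y,\cQ)=V$. This equality is what makes the section general among \emph{all} sections of $\cE$; Lemma~8 of \cite{PM} gives one inclusion. Our only input on horospherical varieties is Theorem~\ref{th:class}. Since \eqref{eq:model} is obtained in \cite{Pas} from colored fans, we show in \S\ref{sec:model} that they can be avoided there too. That subsection is not needed for the proof.

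\smallskip
Several ingredients are not new. The choice of $V$ and $k$, the incidence variety and the section that defines it are those of \cite{PM}. The embedding of $X$ in a Grassmannian appears in \cite[\S1.4]{Pas} in type $C$, and for that of $Y$ see \cite{LM}. That $\tilde X$ is a projective bundle over $Y$ was noted in \cite[\S1.4]{Pas}, and its relation to the linear projection is stated in \cite[\S1.5]{GPPS}. The bundle structure is proved for all smooth drums in \cite[Th.~A]{BSV}, by comparing extremal contractions. For type $G_2$ see also \cite[\S1]{Kuz} and \cite[\S3.5]{Man}. None of these results is assumed below.

\section{Proof of Theorem~\ref{th:main}}

\subsection{A construction without groups}\label{sec:constr}
In this subsection $V$ is any finite-dimensional vector space, $k\geq1$, and $Y\subset\Gbb(k+1,V)$ is any irreducible closed subvariety. Put $W=V\oplus\Cbb$, and let $e_0$ generate the second summand.

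\begin{defi}
Consider the incidence variety
$$I=\{(A,U)\in Y\times\Gbb(k+1,W)\mid U\subset A\oplus\Cbb\},$$
with its two projections $p$ and $q$. Set $X_Y=q(I)$. Let $Z_Y\subset X_Y$ be the closed set of all $C\oplus\Cbb$, where $C$ is a hyperplane of some $A\in Y$. Both are given their reduced structure.
\end{defi}

Thus $p:I\to Y$ is the bundle of hyperplanes in $\cV\oplus\Cbb$, that is,
\begin{equation}\label{eq:bundle}
I=\Pbb(\Cbb\oplus\cV^*).
\end{equation}
The pairs $(A,U)$ such that $U$ is the graph of a non-zero linear form on $A$ make up a dense open subset $I^\circ\subset I$.

We will use the description of blow-ups as graphs \cite[Prop.~IV-22]{EH}. Given sections of a line bundle on a variety, not all zero, the blow-up of the ideal they generate is the closure of the graph of the rational map they define.

\begin{prop}\label{prop:blowup}
The morphism $q:I\to X_Y$ is the blow-up of $X_Y$ along $Z_Y$.
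\end{prop}

\begin{proof}
Write the points of $\Pbb(\bigwedge^{k+1}W)$ as $[y:z]=[y+z\wedge e_0]$, with $y\in\bigwedge^{k+1}V$ and $z\in\bigwedge^kV$. If $(A,U)\in I^\circ$, then $A$ has a basis $a_1,\dots,a_{k+1}$ such that $U=\langle a_1,\dots,a_k,a_{k+1}+e_0\rangle$. The Pl\"ucker point of $U$ is therefore
\begin{equation}\label{eq:plucker}
[y:z]=[a_1\wedge\dots\wedge a_{k+1}\,:\,a_1\wedge\dots\wedge a_k].
\end{equation}
We read off two facts: $[y]=A$, and $[0:z]\in Z_Y$.

By the first fact, $I$ is the closure of the graph of the linear projection $[y:z]\mapsto[y]$ on $X_Y$. Hence $q$ is the blow-up of the ideal generated by the coordinates of $y$.

These coordinates vanish on $Z_Y$. Conversely, let $f(y,z)$ be a homogeneous polynomial vanishing on $Z_Y$. By the second fact, $f(0,z)$ vanishes on $q(I^\circ)$, hence on $X_Y$. So on $X_Y$ we have $f=f(y,z)-f(0,z)$, which lies in the ideal generated by the coordinates of $y$. This ideal is therefore the ideal of $Z_Y$.
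\end{proof}

\subsection{The module $V$}
Now let $X$ be as in Theorem~\ref{th:main}, and fix a maximal torus and a Borel subgroup $T\subset B\subset G$. The Dynkin diagram of $G$ is a chain with two root lengths. Rename the simple roots $\beta_1,\beta_2,\dots$, following the chain \emph{from its short end}. This reverses Bourbaki's order for $B_m$ and $F_4$, and keeps it for $C_m$ and $G_2$. Let $\lambda_1,\lambda_2,\dots$ be the corresponding fundamental weights, and put $P_j=P(\lambda_j)$ and $\lambda_0=0$.

Take $k=1,i,2,1$ in cases (1), (3), (4), (5) respectively. Then $(\varpi_Y,\varpi_Z)=(\lambda_{k+1},\lambda_k)$, and $\beta_1,\dots,\beta_k$ are short. A short simple root takes the value $-1$ on each neighboring coroot, so
\begin{equation}\label{eq:short}
\beta_j=2\lambda_j-\lambda_{j-1}-\lambda_{j+1}\qquad(1\le j\le k).
\end{equation}

Let $V=V(\lambda_1)$, with highest weight vector $e_1$. Let $L\simeq\operatorname{SL}_{k+1}$ be the subgroup of $G$ with simple roots $\beta_1,\dots,\beta_k$. The $L$-module $A_0$ generated by $e_1$ is the standard one, because of its highest weight. So it has a basis $e_1,\dots,e_{k+1}$, where by \eqref{eq:short} the $T$-weight of $e_j$ is
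$$\lambda_1-\beta_1-\dots-\beta_{j-1}=\lambda_j-\lambda_{j-1}.$$
The raising operators of $L$ preserve the flag defined by this basis. Those of the other simple roots kill $A_0$, since all weights of $V$ are $\le\lambda_1$. Hence $v_j=e_1\wedge\dots\wedge e_j$ is a highest weight vector of weight $\lambda_j$, and generates a copy of $V(\lambda_j)$ in $\bigwedge^jV$. In particular, the orbit of $A_0$ in $\Gbb(k+1,V)$ is $G/P_{k+1}=Y$. We apply \S\ref{sec:constr} to this subvariety.

\begin{prop}\label{prop:ident}
We have $X_Y=X$ and $Z_Y=Z$. Consequently $I=\tilde X$.
\end{prop}

\begin{proof}
The group $G$ is transitive on $Y$, and $L=\operatorname{SL}(A_0)$ is transitive on the non-zero linear forms on $A_0$. So $I^\circ$ and $Z_Y$ are $G$-orbits. By \eqref{eq:plucker} we get $X_Y=\overline{G\cdot[v_{k+1}:v_k]}$ and $Z_Y=G\cdot[0:v_k]$, which is \eqref{eq:model}. Now apply Proposition~\ref{prop:blowup}.
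\end{proof}

\subsection{General sections of $\cE$}
The next lemma could be deduced from Bott's theorem. We only need the elementary vanishing along a $\Pbb^1$-bundle that underlies Demazure's proof of that theorem \cite{Dem}.

\begin{lem}\label{lem:sections}
We have $H^0(Y,\cQ)=V$.
\end{lem}

\begin{proof}
In view of the exact sequence $0\to\cV\to V\otimes\cO_Y\to\cQ\to0$, it is enough to prove that $H^0(Y,\cV)=H^1(Y,\cV)=0$.

The variety $\Pbb(\cV^*)$ of pairs $C\subset A$ is homogeneous, and $B$ fixes the pair $\langle e_1,\dots,e_k\rangle\subset A_0$. This gives a fibration $G/B\to\Pbb(\cV^*)$ with connected fibers. Let $\cL$ be the pull-back to $G/B$ of the line bundle $\cO(1)$, whose fibers are the quotients $A/C$. Its direct image on $Y$ is $\cV$, so by the Leray spectral sequence $H^n(Y,\cV)$ injects into $H^n(G/B,\cL)$ for $n=0,1$.

The fiber of $\cL$ at the base point has weight $\lambda_{k+1}-\lambda_k$, whose value on $\beta_{k+1}^\vee$ is $1$. So $\cL$ has degree $-1$ on the fibers of the $\Pbb^1$-fibration of $G/B$ attached to $\beta_{k+1}$. Hence all its cohomology vanishes.
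\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:sections} and the K\"unneth formula, $H^0(\cE)=V\otimes W^*=\Hom(W,V)$. The section attached to $\sigma:W\to V$ is the composition
$$\cU\longrightarrow W\otimes\cO\stackrel{\sigma}{\longrightarrow}V\otimes\cO\longrightarrow\cQ.$$
A general $\sigma$ is surjective, so after acting by $\operatorname{GL}(W)$ we may assume that it is the projection $V\oplus\Cbb\to V$. The kernel of $W\otimes\cO\to\cQ$ is then $\cV\oplus\Cbb$. The zero scheme of the section is thus defined by the condition $\cU\subset\cV\oplus\Cbb$, and it is the bundle of hyperplanes $I$, by the universal property of the latter. Now (a) follows from Proposition~\ref{prop:ident}, and (b) from \eqref{eq:bundle}.
\end{proof}

\subsection{A complement on the projective model}\label{sec:model}
For completeness we deduce \eqref{eq:model} from the rest of Theorem~\ref{th:class}, using unique factorization only. The method goes back to Vinberg and Popov \cite{VP}.

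Let $\cO_X(1)$ be the ample generator of $\Pic(X)$, let $R=\bigoplus_{n\ge0}H^0(X,\cO_X(n))$, and let $\hat X=\operatorname{Spec}R$. The group $G\times\Cbb^*$ acts on this normal cone, which is a principal $\Cbb^*$-bundle over $X$ away from its vertex. Its class group is $\Pic(X)/\Zbb\cO_X(1)=0$, so $R$ is factorial.

Since $X$ is horospherical of rank one, the eigenvectors of $B\times\Cbb^*$ in $\Cbb(\hat X)$ are determined up to scalars by their weights, and these form a lattice of rank two. By unique factorization, the weights of the prime eigenvectors in $R$ are a basis of this lattice. So there are two prime eigenvectors, of degrees $d_1$ and $d_2$ say, and every eigenvector in $R$ is a monomial in them. The two simple $G$-modules that they span therefore generate $R$. We obtain a closed embedding $\hat X\subset V(\mu_1)\oplus V(\mu_2)$, where $\Cbb^*$ acts with weights $d_1,d_2$, and $(\mu_1,d_1)$, $(\mu_2,d_2)$ are linearly independent.

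As $X$ is horospherical, the open orbit of $G\times\Cbb^*$ contains a vector fixed by the unipotent radical of $B$. This vector is a sum $u_1+u_2$ of highest weight vectors, and the closure of its $(T\times\Cbb^*)$-orbit is the plane $\langle u_1,u_2\rangle$. Thus $u_1,u_2\in\hat X$. Since $\Cbb^*$ acts freely away from the vertex, $d_1=d_2=1$. Hence $X$ embeds in $\Pbb(V(\mu_1)\oplus V(\mu_2))$ as the closure of $G\cdot[u_1+u_2]$. Its two closed orbits are $G\cdot[u_1]$ and $G\cdot[u_2]$, so up to order $\mu_1=a\varpi_Y$ and $\mu_2=b\varpi_Z$ for some integers $a,b\geq1$.

Now $T\cdot(u_1+u_2)$ is stable under $\Cbb^*$, so the orbit $G\cdot(u_1+u_2)=G/K$ is open in $\hat X$. Then $\Pic(G/K)=0$, and since $G$ is semisimple, $K$ has no non-trivial character. But $K$ is the common kernel of $a\varpi_Y$ and $b\varpi_Z$ in $P(\varpi_Y)\cap P(\varpi_Z)$, and on this group $\varpi_Y$ and $\varpi_Z$ have orders $a$ and $b$. So $a=b=1$, which proves \eqref{eq:model}.

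\end{document}
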